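\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Capac}{cap}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\overline{D}}

\title{Hardy number of Koenigs domains:\\ two-sided estimate and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

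\begin{document}
\begin{abstract}
A regular Koenigs domain $\Omega$ is known to satisfy $\h(\Omega)\ge 1/2$. We determine $\h(\Omega)-1/2$, up to absolute factors, from logarithmic capacities of pieces of $\C\setminus\Omega$. This characterizes the case of equality. We also give a sharp threshold for membership in $H^{1/2}(\D)$, and the second term in the capacity of a union of integer translates. For Koenigs functions of non-inner maps we prove a sharp lower bound which shows that their Hardy numbers, unlike those of Koenigs domains, take every value in $(0,1/2)$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Hardy number} of a holomorphic function $f$ in the unit disc, and that of a domain $\Omega\subseteq\C$, are
$$\h(f)=\sup\big(\{0\}\cup\{p>0: f\in H^p(\D)\}\big),\qquad \h(\Omega)=\inf\{\h(f):f\in\Hol(\D,\Omega)\}.$$
The problem of reading $\h(\Omega)$ from the shape of $\Omega$ goes back to Hansen \cite{Hansen}. Ess\'en \cite{Essen} and Kim and Sugawa \cite{KS} expressed it through harmonic measure, and Betsakos and Cruz-Zamorano \cite{BCZ} through the Green function. For simply connected domains, Karafyllia described it by the hyperbolic distance \cite{Kar1} and estimated it by blow-down limits \cite{Kar2}. For general domains the hyperbolic distance gives the Bergman number instead \cite{CCR}, which may be larger.

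A \emph{Koenigs domain} is a domain with $\Omega+1\subseteq\Omega$. Such domains are the ranges of the solutions of Abel's equation $\sigma\circ\phi=\sigma+1$. A domain is \emph{regular} when its complement has positive logarithmic capacity; otherwise its Hardy number is zero. Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza \cite{CCKR1,CCKR2} proved that $\h(\Omega)\ge1/2$ for all regular Koenigs domains. The slit plane shows that $1/2$ cannot be increased. Their theorem does not tell which domains attain the bound, by how much the others exceed it, or what happens at the exponent $1/2$. These are the questions studied here.

Let $\Omega$ be a regular Koenigs domain, translated so that $0\in\Omega$. Put $X=\C\setminus\Omega$ and $X_r=X\cap\cD(0,r)$. Our first quantity measures the capacity that $X$ adds to the negative half-line:
\begin{equation}\label{eq:A}
\ell(r)=2\lim_{T\to+\infty}\Big(\Capac\big(X_r\cup[-T,0]\big)-\frac T4\Big),\qquad A(R)=\int_1^R\frac{\ell(r)}{r^2}\,dr .
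\end{equation}
The limit exists and $0\le\ell(r)\le r$; see Lemma \ref{lem:ell}. The second quantity measures the bottlenecks of $\Omega$. Call a disc $\cD(a,r)$ \emph{light} if $\Capac(X\cap\cD(a,r))\le\varepsilon r$, where $\varepsilon=e^{-10000}$ (any smaller absolute constant would do). Set
$$\rho(z)=\sup\big\{(r/2-|z-a|)^+:\cD(a,r)\text{ is light}\big\},\qquad \cN=\{z:\rho(z)<|z|/4\}.$$
Thus $\rho$ is a distance to the boundary that ignores sets of small capacity. With $\gamma$ running over the rectifiable curves from $0$ to $\{|z|=R\}$, define
$$B(R)=\inf_\gamma\int_{\gamma\cap\cN}\frac{|dz|}{\rho(z)},\qquad \delta(\Omega)=\liminf_{R\to+\infty}\frac{A(R)+B(R)}{\log R}.$$
Finally, let $\omega(R)$ be the harmonic measure at $0$ of $\{|z|=R\}$ in $\Omega\cap D(0,R)$, and define $\cE(R)$ by
$$\omega(R)=R^{-1/2}e^{-\cE(R)}.$$
The argument of \cite{CCKR1} shows that $\cE$ is bounded below. Our main result gives its size.

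\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that every regular Koenigs domain $\Omega$ with $0\in\Omega$ satisfies
$$\frac12+c\,\delta(\Omega)\le\h(\Omega)\le\frac12+C\,\delta(\Omega).$$
In particular, $\h(\Omega)=1/2$ if and only if $\delta(\Omega)=0$, and $\h(\Omega)=+\infty$ if and only if $\delta(\Omega)=+\infty$. More precisely, as $R\to+\infty$,
\begin{equation}\label{eq:main}
c\,\big(A(cR)+B(cR)\big)-\OO(1)\le\cE(R)\le C\,\big(A(CR)+B(CR)\big)+\OO(1).
\end{equation}
\end{theorem}

Neither $A$ nor $B$ can be left out (Remark \ref{rem:both}). We do not claim a closed formula for $\h(\Omega)$. Close to the slit plane, however, the estimate becomes asymptotically exact.

\begin{theorem}\label{thm:end}
Assume in addition that $\ell(r)=o(r)$. Then $\h(\Omega)=1/2$ and
$$\cE(R)=(1+o(1))A(R)+\OO(1).$$
The inclusion $\Hol(\D,\Omega)\subseteq H^{1/2}(\D)$ holds if $\liminf_{R\to+\infty}A(R)/\log\log R>1$, and fails if $\limsup_{R\to+\infty}A(R)/\log\log R<1$.
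\end{theorem}

Since $\ell$ is non-decreasing, boundedness of $A$ forces $\ell(r)=o(r)$. So the two theorems show that $\omega(R)$ is comparable to $R^{-1/2}$ exactly when $A$ is bounded. This is a Wiener-type condition of the kind that describes minimal thinness \cite{AE}. For sets contained in a half-line, the exponent $1/2$ was studied through capacities by Carleson and Totik \cite{CT} and Andrievskii \cite{And}. The function $\rho$ is a local relative of the capacitary width in \cite{Aik}.

As in \cite{CCKR1}, the starting point is the capacity of a row of translates of a compact set $E$. For non-polar $E\subseteq\cD(0,1/4)$, \cite[Theorem 1.2]{CCKR1} gives $n/4+\OO(\sqrt n)$. We find the true second term.

\begin{theorem}\label{thm:cap}
Let $E\subset\C$ be compact and non-polar, and let $K_n=\bigcup_{j=1}^n(E+j)$. Then
$$\Capac(K_n)=\frac n4+\frac{J(E)}{2\pi^2}\log n+\OO(1),\qquad J(E)=\sup_\mu\iint\log|2\sin\pi(z-w)|\,d\mu(z)\,d\mu(w),$$
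where $\mu$ runs over the probability measures on $E$.
\end{theorem}

For example, $J([0,a])=\log\sin(\pi a/2)\neq0$ when $0<a<1$.

The motivation for Koenigs domains is the inequality $\h(\sigma)\ge\h(\sigma(\D))$ for the Koenigs function $\sigma$ of a self-map $\phi$. It gives nothing when $\sigma(\D)$ is not regular. In the elliptic case, Koenigs functions of non-inner maps have positive Hardy number; see \cite{BS,PC}. One may therefore hope that $\h(\sigma)\ge1/2$ whenever $\phi$ is non-elliptic and not inner, or at least that $\h(\sigma)\notin(0,1/2)$. Both statements are false, and the following sharp bound replaces them.

\begin{theorem}\label{thm:fun}
Let $\pi<\Theta\le2\pi$. Let $\phi$ be a non-elliptic self-map of $\D$ which is not inner. Suppose that its Koenigs function $\sigma$ maps some domain $V\subseteq\D$ with $\phi(V)\subseteq V$ conformally onto a translate of $\{|\arg w|<\Theta/2\}$. Then
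$$\h(\sigma)\ge1-\frac\pi\Theta .$$
For each $\Theta$, equality holds for some such $\phi$. In particular, every $p\in(0,1/2)$ is the Hardy number of a Koenigs function.
\end{theorem}

Section \ref{sec:pre} collects background material. Theorem \ref{thm:cap} is proved in Section \ref{sec:cap}. Theorems \ref{thm:main}, \ref{thm:end} and \ref{thm:fun} are proved in Sections \ref{sec:main}, \ref{sec:end} and \ref{sec:fun}.

\begin{notation}
The letters $c,C$ denote positive absolute constants, which may change from line to line. Constants in $\OO(\cdot)$ may depend on $\Omega$, $E$, $\phi$ and on parameters declared fixed. We put $\kappa(r)=\ell(r)/r$.
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Logarithmic potentials.}
We use \cite{AG,Ransford,ST} as general references. Write $p_\mu(z)=\int\log|z-w|\,d\mu(w)$ and $I(\mu)=\int p_\mu\,d\mu$. \emph{Nearly everywhere} (n.e.) means outside a polar set. The equilibrium measure of a non-polar compact set $F$ is denoted by $\mu_F$.

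\begin{thm}[Frostman, {\cite[Theorem 3.3.4]{Ransford}}]\label{thm:Frostman}
One has $p_{\mu_F}\ge\log\Capac(F)$ in $\C$, with equality n.e.\ on $F$.
\end{thm}

A continuum of diameter $d$ has capacity at least $d/4$. Measures of finite energy, and Riesz measures of locally bounded subharmonic functions, vanish on polar sets. The maximum principle is always used in its extended form, which for bounded functions allows a polar exceptional set on the boundary.

If $\tau$ is the difference of two compactly supported probability measures of finite energy, then $I(\tau)\le0$. Every $f\in C_c^\infty(\C)$ is the potential of $\Delta f/2\pi$, so the Cauchy--Schwarz inequality for $-I$ gives
\begin{equation}\label{eq:CS}
\Big|\int f\,d\tau\Big|^2\le\frac{-I(\tau)}{2\pi}\int_\C|\nabla f|^2 .
\end{equation}

Let $F$ be relatively closed in a Greenian domain, and let $v\ge0$ be harmonic there. The \emph{balayage} of $v$ onto $F$ is the least non-negative superharmonic function which is at least $v$ n.e.\ on $F$. It equals $v$ n.e.\ on $F$ and is harmonic off $F$ \cite[Chapter 5]{AG}.

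\subsection{Hardy numbers and harmonic measure.}

\begin{thm}[{\cite[Lemma 3.2]{KS}}]\label{thm:KS}
If $0\in\Omega$, then $\h(\Omega)=\liminf_{R\to+\infty}\log(1/\omega(R))/\log R$.
\end{thm}

Let $\xi_t$ be Brownian motion in $\D$, run until it exits. A holomorphic function $f$ belongs to $H^p(\D)$ if and only if $\EE\sup_t|f(\xi_t)|^p<+\infty$; see \cite{Bur}. Applying this to a universal covering map and using subordination, one gets
\begin{equation}\label{eq:Hp}
\Hol(\D,\Omega)\subseteq H^p(\D)\iff\int_1^{+\infty}R^{p-1}\omega(R)\,dR<+\infty .
\end{equation}

\subsection{The slit plane.}
Let $\Sigma=\C\setminus(-\infty,0]$, $\Sigma_t=\Sigma\cap D(0,t)$ and $\psi(z)=\RE\sqrt z$. Denote the Green functions of $\Sigma$ and $\Sigma_t$ by $G=G_\infty$ and $G_t$. We use the mean familiar from Carleman's formula,
$$L_f(s)=\frac1{\pi\sqrt s}\int_{-\pi}^{\pi}f(se^{i\theta})\cos\frac\theta2\,d\theta .$$
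The square root maps $\Sigma$ and $\Sigma_t$ onto a half-plane and a half-disc. The explicit kernels of those domains give
\begin{gather}
G(z,w)=\frac12\log\Big(1+\frac{4\psi(z)\psi(w)}{|\sqrt z-\sqrt w|^2}\Big)\le\frac{2\psi(z)\psi(w)}{|\sqrt z-\sqrt w|^2},\label{eq:G}\\
L_{G_t(\cdot,w)}(s)=2\psi(w)\Big(\frac1{\max\{s,|w|\}}-\frac1t\Big),\qquad s<t\le\infty .\label{eq:LG}
\end{gather}
Let $H$ solve the Dirichlet problem in $\Sigma_t$ with bounded data $f\ge0$ on the circle and $0$ on the slit. Then
\begin{equation}\label{eq:H}
L_H(s)=L_f(t)\quad(s<t),\qquad e^{-C\sqrt{|z|/t}}L_f(t)\le \frac{H(z)}{\psi(z)}\le e^{C\sqrt{|z|/t}}L_f(t)\quad(|z|\le t/2).
\end{equation}
Indeed, with $\zeta=\sqrt{z/t}$, one obtains $H(z)/\psi(z)$ by inserting the factor
$$(1-|\zeta|^2)\,|\zeta-e^{i\theta/2}|^{-2}\,|\zeta+e^{-i\theta/2}|^{-2}$$
in the integral that defines $L_f(t)$.

Let $P_x$ be the balayage of $\psi$ onto $X_x\cap\Sigma$ in $\Sigma$. Since $P_x(z)\le\psi(z)\min\{1,x/|z|\}$, it is a Green potential $G\lambda_x$, with $\lambda_x$ carried by $X_x\cap\Sigma$. The next lemma identifies $\ell(x)$ with the half-plane capacity of $\sqrt{X_x}$.

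\begin{lemma}\label{lem:ell}
The limit in \eqref{eq:A} exists and $\ell(x)=2\int\psi\,d\lambda_x$. Moreover, $\ell$ is non-decreasing, $\ell(x)\le x$ and $\lambda_x(\Sigma)\le2\sqrt x$.
\end{lemma}
\begin{proof}
The function $v=\psi-P_x$, extended by zero to the slit, is subharmonic in $\C$, and $0\le v(z)\le\sqrt{|z|}$. Its Riesz measure in $\Sigma$ is $\lambda_x$. Jensen's formula gives $\lambda_x(\Sigma)\le\sqrt{ex}$.

Let $g_T$ and $\tilde g_T$ be the functions $p_{\mu_F}-\log\Capac(F)$ for $F=[-T,0]$ and for $F=F_T:=X_x\cup[-T,0]$. The explicit formula for $g_T$ shows that $\frac12\sqrt T g_T\to\psi$ locally uniformly. The functions $\frac12\sqrt T(g_T-\tilde g_T)$ are harmonic off $F_T$, including at $\infty$, and their boundary values are $\frac12\sqrt Tg_T$ n.e. Hence they are uniformly bounded, and the maximum principle in $\Sigma_T\setminus X_x$ shows that they tend to $P_x$ n.e. So $\frac12\sqrt T\tilde g_T\to v$ in $L^1_{\rm loc}$, and $\frac12\sqrt T\mu_{F_T}$ tends vaguely to the Riesz measure of $v$. Both $g_T$ and $\psi$ vanish on $[-T,0]$. By Theorem \ref{thm:Frostman} and Fubini's theorem,
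$$\frac T4\log\frac{\Capac(F_T)}{T/4}=\frac T4\int g_T\,d\mu_{F_T}\longrightarrow\int\psi\,d\lambda_x .$$
This proves the formula. Monotonicity is clear, and \eqref{eq:LG} gives $\ell(x)=sL_{P_x}(s)\le x$ for $s>x$.
\end{proof}

\subsection{Koenigs functions.}
Every self-map $\phi$ of $\D$ without fixed points has a \emph{Koenigs function} $\sigma$; see \cite[Chapter 4]{Abate}. It is determined up to an additive constant by three properties. First, $\sigma\circ\phi=\sigma+1$. Second, $\sigma$ is injective on some $\phi$-invariant domain that every orbit enters. Third, $\bigcup_{n\ge0}(\sigma(\D)-n)$ is a horizontal strip, a horizontal half-plane or $\C$. We write $\phi^n$ for the iterates of $\phi$.

\section{Proof of Theorem \ref{thm:cap}}\label{sec:cap}

We use a test measure of the type introduced in \cite{CCKR1}, with two changes. The equilibrium measure of $E$ is replaced by a periodic one, and the error is measured in energy. Write $J=J(E)$.

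\begin{lemma}\label{lem:per}
There is a probability measure $\mu$ on $E$, with $p_\mu$ locally bounded, such that the function $V(z)=\int\log|2\sin\pi(z-w)|\,d\mu(w)$ equals $J$ n.e.\ on $E$.
\end{lemma}
\begin{proof}
Let $F$ be the image of $E$ under $\zeta=e^{2\pi iz}$, and let $\nu$ be the image of $\mu_{1/F}$ under $\zeta\mapsto1/\zeta$. By Theorem \ref{thm:Frostman}, both $p_{\mu_F}(\zeta)$ and $p_\nu(\zeta)-\log|\zeta|$ attain their infima n.e.\ on $F$. Lift $(\mu_F+\nu)/2$ to a measure $\mu$ on $E$ by a Borel right inverse of the exponential. With $\eta=e^{2\pi iw}$ we have $|2\sin\pi(z-w)|=|\zeta-\eta|/\sqrt{|\zeta\eta|}$. Hence $V\ge J'$ for some constant $J'$, with equality n.e.\ on $E$.

On bounded sets $p_\mu\ge V-\OO(1)$, so $p_\mu$ is locally bounded, and the periodic energy of $\mu$ is $J'$. Let $\mu'$ be another probability measure on $E$, with periodic energy $J''>-\infty$. Then $J''-J'$ is the periodic energy of $\mu'-\mu$. This equals the logarithmic energy of its image on $F$, which is at most $0$. Thus $J'=J$.
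\end{proof}

Translate $E$ so that $\int w\,d\mu(w)=-1/2$. Let $\theta(t)=1/(\pi\sqrt{t(n-t)})$ be the density of $\mu_{[0,n]}$. For $1\le j\le n$ put
$$\alpha_j=\int_{j-1}^j\theta(t)\,dt,\qquad d_j=\min\{j,n+1-j\},\qquad \sigma_n=\sum_{j=1}^n\alpha_j\,\mu(\cdot-j).$$
Then $\alpha_j\le C(nd_j)^{-1/2}$. For $1<j<n$ we also have $|\theta'|\le Cn^{-1/2}d_j^{-3/2}$ on $[j-1,j]$.

\begin{lemma}\label{lem:pot}
Uniformly in $1\le k\le n$, for nearly every $z\in E+k$,
$$p_{\sigma_n}(z)=\log(n/4)+J\alpha_k+\OO\big(n^{-1/2}d_k^{-1}\big).$$
\end{lemma}
\begin{proof}
Let $\varphi(z)=p_\mu(z)-\int_{-1}^0\log|z-t|\,dt$. The two measures involved have equal masses and barycenters, so $\varphi(z)=\OO(1/(1+|z|^2))$. The product formula for the sine gives
$$\sum_{j\in\Z}\varphi(z-j)=V(z)-\int_{-1}^0\log|2\sin\pi(z-t)|\,dt=V(z)-\pi|\IM z| .$$
Let $\tau_j$ be the measure $(\alpha_j-\theta(t))\,dt$ on $[j-1,j]$. Then
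\begin{equation}\label{eq:split}
p_{\sigma_n}(z)=p_{\mu_{[0,n]}}(z)+\sum_{j=1}^np_{\tau_j}(z)+\sum_{j=1}^n\alpha_j\varphi(z-j).
\end{equation}

The first term is $\log(n/4)+\pi\alpha_k|\IM z|+\OO(n^{-1/2}d_k^{-1})$. For large $d_k$ this follows by integrating $1/\sqrt{\zeta(\zeta-n)}$, the complex derivative of the potential, from $\RE z$ to $z$. For bounded $d_k$, both $p_{\mu_{[0,n]}}(z)-\log(n/4)$ and $\alpha_k$ are $\OO(n^{-1/2})$.

Since $\tau_j$ has mass zero, $p_{\tau_j}(z)=\OO\big(n^{-1/2}d_j^{-3/2}/(1+|j-k|)\big)$. This includes $j=1,n$, where $\theta$ has only an inverse square root singularity. The indices with $|j-k|\ge d_k/2$ contribute $\OO(n^{-1/2}d_k^{-1})$ to the second term of \eqref{eq:split}. The others contribute $\OO(n^{-1/2}d_k^{-3/2}\log(1+d_k))$.

Put $\alpha_j=0$ for $j\notin\{1,\dots,n\}$. For nearly every $z\in E+k$, the third term equals
$$\alpha_k(J-\pi|\IM z|)+\OO\Big(\sum_{j\in\Z}\frac{|\alpha_j-\alpha_k|}{1+|j-k|^2}\Big).$$
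Here $|\alpha_j-\alpha_k|\le Cn^{-1/2}$ always, and $|\alpha_j-\alpha_k|\le Cn^{-1/2}d_k^{-3/2}|j-k|$ if $|j-k|<d_k/2$. So the error is again $\OO(n^{-1/2}d_k^{-1})$. On adding, the terms with $|\IM z|$ cancel.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cap}]
We have $\sum_k\alpha_k^2=2\log n/(\pi^2n)+\OO(1/n)$, so Lemma \ref{lem:pot} gives
\begin{equation}\label{eq:Isigma}
I(\sigma_n)=\log\frac n4+\frac{2J\log n}{\pi^2n}+\OO\Big(\frac1n\Big).
\end{equation}
Let $\tau=\mu_{K_n}-\sigma_n$ and $y=\sqrt{-I(\tau)}$. By Theorem \ref{thm:Frostman},
$$y^2=\log\Capac(K_n)-I(\sigma_n)=\int p_{\sigma_n}\,d\tau .$$
For $s\in\{1/2,1\}$ let $f_s(z)=n^{-1/2}\big((1+|z|^2)^{-s/2}+(1+|z-n|^2)^{-s/2}\big)$. Then $\int|\nabla f_s|^2\le C/n$. Cutting off far away and using \eqref{eq:CS}, we get $|\int f_s\,d\tau|\le Cy/\sqrt n$. On $E+k$ we have $\alpha_k=f_{1/2}/\pi+\OO(f_1+1/n)$, and therefore
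$$p_{\sigma_n}=\log(n/4)+Jf_{1/2}/\pi+\OO(f_1+1/n)\quad\text{n.e.\ on }K_n .$$
Also, $\int f_1\,d|\tau|\le2\int f_1\,d\sigma_n+\int f_1\,d\tau=\OO(1/n+y/\sqrt n)$. It follows that $y^2=\OO(y/\sqrt n+1/n)$, that is, $y^2=\OO(1/n)$. So \eqref{eq:Isigma} holds with $\log\Capac(K_n)$ in place of $I(\sigma_n)$, and it remains to exponentiate.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The proof combines two kinds of estimates. The first compares harmonic measure with the metric $|dz|/\rho$, and loses a constant factor in the exponent. The second compares $\Omega$ with the slit plane, and keeps the exponent $1/2$. The first is needed only on a set of scales whose size is controlled by $A$.

\subsection{The metric.}
Write $|\gamma|_\rho=\int_\gamma|dz|/\rho$. Let $d(r,s)$ be the infimum of $|\gamma|_\rho$ over the curves joining $\{|z|=r\}$ to $\{|z|=s\}$.

By subadditivity, $X$ contains a non-polar compact set $E$, and hence all the sets $E-j$, $j\ge0$. If $\dist(a,(-\infty,0])\le3r/4$ and $r$ is large, then $\cD(a,r)$ contains at least $r/5$ consecutive ones. By Theorem \ref{thm:cap} it is not light. So there is $r_*=r_*(\Omega)\ge2$ such that
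\begin{equation}\label{eq:light}
\cD(a,r)\text{ light}\quad\Longrightarrow\quad r\le r_*\ \text{ or }\ \dist(a,(-\infty,0])>3r/4 .
\end{equation}
Moreover, translation by $1$ preserves lightness. It follows that $\rho$ is $1$-Lipschitz and
\begin{equation}\label{eq:rho}
\tfrac12\dist(z,X)\le\rho(z)\le\max\{r_*,\,2\dist(z,(-\infty,0])\},\qquad \rho(z+1)\ge\rho(z).
\end{equation}
Call $t>0$ \emph{clear} if $\cD(t,t/2)$ is light. In that case $\rho(z)\ge t/4-|z-t|$ for all $z$, so $t\notin\cN$. Also, $D(t,t/8)$ meets $\Omega$.

\begin{lemma}\label{lem:geo}
\begin{enumerate}[\normalfont(a)]
\item If $t$ is not clear, then $\ell(2t)\ge ct$.
\item If $s\ge8r$ and a curve $\gamma$ in $\{r\le|z|\le s\}$ joins the two boundary circles, then
$$d(r,s)\le\int_{\gamma\cap\cN}\frac{|dz|}{\rho}+C\log\frac sr .$$
\item Let $r\ge2$ be an integer with $8r$ clear, and let $s\ge8r$. Then some curve $\gamma$ from $8r$ to the line $\RE z=8s$ has $|\gamma|_\rho\le C(1+d(r,s))$. If $8s$ is clear, $\gamma$ may be taken to end at $8s$.
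\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mu$ be the equilibrium measure of $X\cap\cD(t,t/2)$. On $\cD(t,3t/4)$, \eqref{eq:G} and Theorem \ref{thm:Frostman} give $G\mu\le\log(Ct)-p_\mu\le C$. Using the inequality in \eqref{eq:G} elsewhere, we get $G\mu\le C\psi/\sqrt t$ in $\Sigma$. Hence
$$c\sqrt t\le\int\psi\,d\mu=\int P_{2t}\,d\mu=\int G\mu\,d\lambda_{2t}\le C\ell(2t)/\sqrt t .$$

(b) Cover $\{r\le|z|\le s\}\setminus\cN$ by at most $C\log(s/r)$ discs $\cD(z,|z|/8)$ centered in this set. Their chords have $\rho$-length at most $2$. Follow $\gamma$, and on first meeting a disc not yet used, take the chord to the last point of $\gamma$ in that disc. Each disc is used at most once, and the remaining parts of $\gamma$ lie in $\cN$.

(c) Take $\gamma_0$ in the closed annulus, joining its boundary circles, with $|\gamma_0|_\rho\le d(r,s)+1$. By \eqref{eq:rho}, the curve $\gamma_1=\gamma_0+8r$ is no longer. Since $\rho\ge r$ on $\cD(8r,r)$, a segment of $\rho$-length at most $1$ joins $8r$ to its initial point. Follow $\gamma_1$ to a point $z^*$ where $\rho|_{\gamma_1}$ is largest. Then $\rho(z^*)\ge2$ and $|\gamma_1|_\rho\ge7s/(8\rho(z^*))$. Now move to the right until $\RE z=8s$. This segment has length at most $9s$, and on it $\rho\ge\rho(z^*)-1\ge\rho(z^*)/2$. So its $\rho$-length is at most $21|\gamma_1|_\rho$. It ends in $\cD(8s,s)$, where $\rho\ge s$ if $8s$ is clear.
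\end{proof}

\subsection{Harmonic measure along curves.}
For a convex domain $U\neq\C$ containing $0$, let $u_U$ be $1$ minus the balayage of $1$ onto $X\cap U$ in $U$. Extend it by $1$ outside $U$. It is subharmonic in $U$, harmonic in $U\cap\Omega$, continuous in $\Omega$, and zero n.e.\ on $X\cap U$. For $U=D(0,R)$ we have $u_U(0)=\omega(R)$. Below $u=u_U$ and
$$M(r)=\sup_{|z|\le r}u(z).$$

\begin{lemma}\label{lem:decay}
There is an absolute $\beta\in(0,1)$ with the following property. If $v\ge0$ is bounded and subharmonic in $D(z,s)$, and vanishes n.e.\ on $X\cap D(z,s)$, then $v(z)\le C(\rho(z)/s)^\beta\sup v$.
\end{lemma}
\begin{proof}
Let $2\rho(z)<r<s/4$. Then $F=X\cap\cD(z,r)$ has capacity $y>\varepsilon r$. The function $p_{\mu_F}-\log y$ is at most $\log(2r/y)$ on $\cD(z,r)$ and at least $\log(3r/y)$ on $\partial D(z,4r)$. By the maximum principle,
$$\sup_{D(z,r)}v\le\frac{\log(2/\varepsilon)}{\log(3/\varepsilon)}\sup_{D(z,4r)}v .$$
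The lemma follows by iteration.
\end{proof}

In the next proof we weight $u$ by a small power of $\rho$. This idea comes from the construction of strong barriers; compare \cite{Ancona}.

\begin{lemma}\label{lem:growth}
There is an absolute $C_1\ge2$ with the following property. Let $s\ge r_*$, $\cD(0,C_1s)\subset U$, $|z_0|\le s$ and $u(z_0)>0$. Then some curve $\gamma$ from $z_0$ to $\{|z|=s\}$ satisfies
$$|\gamma|_\rho\le C+C\log\frac{M(2s)}{u(z_0)} .$$
\end{lemma}
\begin{proof}
Let $Q$ be a large absolute constant and $C_1=2Q+1$. Put $\Phi=u\rho^{-\beta/2}$ where $\rho>0$. Take $z$ with $|z|\le s$ and $u(z)>0$. Then $0<\rho(z)\le2s$, by Lemma \ref{lem:decay} and \eqref{eq:rho}. Let $O$ be the component containing $z$ of
$$\{\zeta\in D(z,Q\rho(z)):\rho(\zeta)>\rho(z)/Q\}.$$

We claim that $\Phi(z')>2\Phi(z)$ for some $z'\in\overline O$. Otherwise $u\le2Q^{-\beta/2}u(z)$ on $\partial O\cap D(z,Q\rho(z))$. The function equal to $(u-2Q^{-\beta/2}u(z))^+$ in $O$ and to $0$ in the rest of this disc is then subharmonic. It is at most $2(Q+1)^{\beta/2}u(z)$. Lemma \ref{lem:decay} gives $1-2Q^{-\beta/2}\le CQ^{-\beta/2}$, which is false for large $Q$.

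The connected set $\overline O$ is covered by at most $CQ^4$ discs of radius $\rho(z)/(2Q)$ centered in it, and $\rho\ge\rho(z)/(2Q)$ on them. So $z$ and $z'$ are joined by a curve of $\rho$-length at most $C$.

Start at $z_0$ and repeat this step. We have $\Phi(z_0)\ge u(z_0)(2s)^{-\beta/2}$, while Lemma \ref{lem:decay} gives $\Phi\le Cs^{-\beta/2}M(2s)$ in $\cD(0,s)$. So we leave this disc after at most $C+C\log(M(2s)/u(z_0))$ steps.
\end{proof}

\begin{lemma}\label{lem:harnack}
\begin{enumerate}[\normalfont(a)]
\item Let $\cD(a,r)$ be light, and let $\Gamma$ be a curve meeting both $\cD(a,r/2)$ and $\C\setminus D(a,3r/4)$. Then $\sup_{\cD(a,3r/4)}u\le2000\sup_\Gamma u$.
\item Let $\Gamma\ni0$ be a path-connected set of diameter at least $2r_*$, and let $\gamma$ be a curve starting on $\Gamma$. Then $\sup_\gamma u\le2000^{1+5|\gamma|_\rho}\sup_\Gamma u$.
\end{enumerate}
\end{lemma}
\begin{proof}
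(a) This part uses no property of $X$ other than lightness, so we may take $a=0$ and $r=1$. Passing to a subarc, assume $\Gamma\subset\cD(0,3/4)$ and $\Capac(\Gamma)\ge1/16$. Let $0<y<\sup_{\cD(0,3/4)}u$.

There is an arc $Y\subset\cD(0,15/16)$ of diameter at least $1/16$ on which $u>y$. If some point of $\cD(0,7/8)$ is outside $U$, convexity provides a segment outside $U$. Otherwise, the submean inequality gives $w\in\Omega$ with $|w|<13/16$ and $u(w)>y$. By the maximum principle, the component of $\{z\in\Omega\cap U:u(z)>y\}$ containing $w$ is not contained in $D(0,7/8)$. This provides $Y$.

Let $v_1$ be one fifth of the Green potential of $\mu_Y$ in $\D$. Since $\Capac(Y)\ge1/64$, we have $v_1\le(\log128)/5<1$. The Green function of $\D$ is at least $(1-|z|^2)(1-|w|^2)/8$, so $v_1\ge10^{-3}$ on $\cD(0,3/4)$. Let $F=X\cap\overline\D$ and
$$v_2=\frac{\log2-p_{\mu_F}}{\log(2/\Capac(F))},$$
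with $v_2=0$ if $F$ is polar. Then $v_2\ge0$ on $\overline\D$ and $v_2=1$ n.e.\ on $F$. The inequality $u\ge y(v_1-v_2)$ is clear on $Y$, on $\D\setminus U$, and n.e.\ on $F\cap\D$. The maximum principle extends it to the rest of $\D$. Fubini's theorem and Theorem \ref{thm:Frostman} give $\int v_2\,d\mu_\Gamma\le\log32/\log(2/\varepsilon)<1/2000$. Therefore $\int u\,d\mu_\Gamma\ge y/2000$.

(b) At a point $z$ of $\gamma$ choose a light disc with $r/2-|z-a|\ge\rho(z)/2$. By \eqref{eq:light}, $\Gamma\not\subset D(a,3r/4)$. So (a) applies to a curve contained in the union of $\Gamma$ and the part of $\gamma$ before $z$. Continue along $\gamma$ until it leaves $D(a,3r/4)$ or ends. The supremum of $u$ over $\Gamma$ and the traversed part of $\gamma$ grows by a factor of at most $2000$. Each such step, except possibly the last, has Euclidean length at least $\rho(z)/4$, and hence $\rho$-length at least $\log(5/4)>1/5$.
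\end{proof}

\subsection{Comparison with the slit plane.}
Now suppose $D(0,R)\subseteq U$, and let $\nu=\Delta u/2\pi$ in $U$. For $t<R$ define
$$L(t)=L_u(t),\qquad b(t)=\sup_{[-t,0]}u,\qquad m(t)=2\int_{\cD(0,t)}\psi\,d\nu,\qquad N(t)=L(t)+\frac{6b(t)}{\sqrt t}.$$
Put $\eta(t)=(r_*/t)^\beta$. By \eqref{eq:rho} and Lemma \ref{lem:decay},
\begin{equation}\label{eq:b}
b(t)\le C\eta(t)M(2t),\qquad 2t\le R .
\end{equation}

\begin{lemma}\label{lem:carleman}
Let $s<t<R$, $x\le t/2$ and $1<q\le2$. With $C_q$ depending only on $q$:
\begin{enumerate}[\normalfont(a)]
\item $0\le\int_s^tm(y)y^{-2}\,dy-(L(t)-L(s))\le2b(t)/\sqrt s$;
\item $m(x)\le e^{C\sqrt{x/t}}L(t)\ell(x)+8b(t)\sqrt x$;
\item $e^{-C\sqrt{x/t}}L(t)\ell(x)\le\min\{m(t),\ m(qx)+C_q\kappa(x)m(t)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Poisson--Jensen formula in $\Sigma_t$ reads $u=H+H'-G_t\nu$. Here $H$ comes from the values of $u$ on the circle, and $H'$ from those on the slit, so $0\le H'\le b(t)$. Taking means at radius $s$ and using \eqref{eq:LG} and \eqref{eq:H} gives (a).

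Since $u=0$ almost everywhere for $\lambda_x$, symmetry of $G_t$ gives
\begin{equation}\label{eq:recip}
2\int(H+H')\,d\lambda_x=2\int_{\Sigma_t}G_t\lambda_x\,d\nu .
\end{equation}
By \eqref{eq:H} and Lemma \ref{lem:ell}, the left side lies between $e^{-C\sqrt{x/t}}L(t)\ell(x)$ and $e^{C\sqrt{x/t}}L(t)\ell(x)+4b(t)\sqrt x$. On $|z|=t$ we have $P_x\le(x/t)\psi$. Hence
$$P_x-(x/t)\psi\le G_t\lambda_x\le P_x\le\psi\quad\text{in }\Sigma_t .$$
The measure $\nu$ is carried by $X$, and $P_x=\psi$ n.e.\ on $X_x\cap\Sigma$. So the right side of \eqref{eq:recip} lies between $(1-x/t)m(x)$ and $m(t)$. This proves (b) and the first bound in (c). For the second, note that \eqref{eq:G} gives $P_x(z)\le C_q\kappa(x)\psi(z)$ when $|z|\ge qx$.
\end{proof}

Define the additive quantity
$$e(r,s)=\log\frac{M(s)}{M(r)}-\frac12\log\frac sr .$$

\begin{lemma}\label{lem:N}
Let $t\ge r_*$ and $r_*\le r\le s$. Each of the following holds provided the radii in it are less than $R$:
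\begin{enumerate}[\normalfont(a)]
\item $cM(t/2)\le\sqrt t\,N(t)\le CM(t)$;
\item $0\le N(t)-L(t)\le C\eta(t)N(8t)$;
\item $e(r,s)\ge c\,(A(s)-A(r))-C$;
\item $N(8t)\le N(t)+C\,(\kappa(8t)+\eta(t))\,N(64t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left inequality in (a) follows from $u\le H+b(t)$ and \eqref{eq:H}, and the right one is clear. Part (b) follows from (a) and \eqref{eq:b}.

Lemma \ref{lem:carleman}(a) on $[t,8t]$, followed by Lemma \ref{lem:carleman}(c) with $x=t/2$, gives
$$N(8t)\ge L(t)+\frac{7m(t)}{8t}\ge(1+c\kappa(t/2))L(t).$$
With (b) and $\kappa\le1$, this yields $N(t)\le N(8t)\exp(-c\kappa(t/2)+C\eta(t))$. Multiply these inequalities for $t=2r,16r,128r,\dots$, as long as $8t\le s$. The sum of the terms $\eta(t)$ is at most $C$. Also $A(x)-A(x/8)\le7\kappa(x)$, because $\ell$ is non-decreasing. Now (a) gives (c) when $s\ge2r$, and (c) is trivial otherwise.

Lemma \ref{lem:carleman}(a) and (b), together with \eqref{eq:b}, give
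$$L(8t)-L(t)\le\frac{m(8t)}t\le C\kappa(8t)L(16t)+\frac{Cb(16t)}{\sqrt t}\le C(\kappa(8t)+\eta(t))\frac{M(32t)}{\sqrt t}.$$
So (d) follows from (a) and (b).
\end{proof}

\subsection{Assembling the scales.}
For lower bounds on $\omega(R)$ we use the half-strip
$$S_R=\{\RE z<R,\ |\IM z|<R\}\supset D(0,R).$$
Let $u=u_{S_R}$. Minimality of the balayage gives $u(0)\le\omega(R)$. The function $1-u(\cdot-1)$ is superharmonic in $S_R$, and equals $1$ n.e.\ on $X\cap S_R$ because $X-1\subseteq X$. Minimality therefore also gives $u(z-1)\le u(z)$, first in $S_R$ and then in $\C$. If $s\ge1$ and $8s$ is clear, Lemma \ref{lem:harnack}(a) yields
\begin{equation}\label{eq:shift}
M(s)\le\sup_{\cD(8s,s+1)}u\le2000\sup_\Gamma u
\end{equation}
for every curve $\Gamma$ from $\C\setminus D(8s,3s)$ to $\cD(8s,2s)$. For fixed $s$ we may take a fixed arc $\Gamma\subset\Omega$ starting at $0$. The classical Harnack inequality then gives
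\begin{equation}\label{eq:start}
M(s)=\OO(\omega(R))\quad\text{as }R\to+\infty .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:KS} it suffices to prove \eqref{eq:main}. Lemma \ref{lem:N}(c), with $U=D(0,R)$, $r=r_*$ and $s=R/2$, gives
\begin{equation}\label{eq:AE}
A(R)\le C\cE(R)+\OO(1).
\end{equation}

Let $r_k=8^k$. Call an index $k$ \emph{good} if $r_{k-1}\ge r_*$ and every point of $[r_{k-1},r_{k+3}]$ is clear, and \emph{bad} otherwise. For a large bad $k$, Lemma \ref{lem:geo}(a) gives $A(r_{k+5})-A(r_{k+4})\ge c$. Since $\kappa\le1$, it follows that
\begin{equation}\label{eq:count}
\#\{k\text{ bad}:0\le k\le n\}\le CA(r_n)+\OO(1).
\end{equation}

\emph{The case without good indices.} Here $\log R\le CA(R)+\OO(1)$. Take $U=D(0,R)$. Lemma \ref{lem:growth} with $z_0=0$ gives $B(cR)\le C+C\log(1/\omega(R))$. By \eqref{eq:AE} this is at most $C\cE(R)+\OO(1)$. Conversely, Lemma \ref{lem:geo}(b), with a fixed small $r$, gives a curve from $0$ to $\{|z|=R\}$ of $\rho$-length at most $B(R)+C\log R+\OO(1)$. Apply Lemma \ref{lem:harnack}(b) to it, with a fixed arc $\Gamma\subset\Omega$. Since $\sup_\Gamma u=\OO(\omega(R))$, we obtain $\log(1/\omega(R))\le C(A(R)+B(R))+\OO(1)$. This proves \eqref{eq:main} in this case.

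From now on let $k_0$ be the first good index. Given $n>k_0$, split $\{k_0,\dots,n-1\}$ into maximal runs $\{i,\dots,j-1\}$ of good indices or of bad ones. By \eqref{eq:count}, the number of runs is at most $CA(r_n)+\OO(1)$. For a bad run, $i-1$ is good, so $r_{i+1}$ is clear. The point $r_{j+1}$ is also clear if $j<n$. Sums marked ``bad'' range over the bad runs.

\emph{The lower bound for $\cE$.} Take $U=D(0,R)$, and let $n$ be largest with $C_1r_{n+1}\le R$. We build a curve from $0$ to the line $\RE z=r_{n+1}$. Begin with a fixed curve of finite $\rho$-length from $0$ to $r_{k_0+1}$. For each good $k$ use the segment $[r_{k+1},r_{k+2}]$, which misses $\cN$. For each bad run use Lemma \ref{lem:geo}(c) with $r=r_i$ and $s=r_j$. This shows that
$$B(r_{n+1})\le C\sum_{\rm bad}\big(1+d(r_i,r_j)\big)+\OO(1).$$
Apply Lemma \ref{lem:growth} at a point $z_0$ with $|z_0|=r_i$ and $u(z_0)=M(r_i)$. It gives
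$$d(r_i,r_j)\le C(j-i)+Ce(r_i,r_{j+1}).$$
The intervals $[r_i,r_{j+1}]$ have disjoint interiors, and $e\ge-C$ on each gap between them, by Lemma \ref{lem:N}(c). Using \eqref{eq:count}, we get
$$B(r_{n+1})\le Ce(r_{k_0},r_{n+1})+CA(R)+\OO(1).$$
Since $\omega(R)\le M\le1$, we have $e(r_{k_0},r_{n+1})\le\cE(R)+\OO(1)$. Together with \eqref{eq:AE}, this proves the left inequality in \eqref{eq:main}.

\emph{The upper bound for $\cE$.} Take $U=S_R$, and let $n$ be least with $r_n\ge R$. Count $n-2$ and $n-1$ as bad; this does not affect \eqref{eq:count}. For good $k$, the segment $[r_{k-1},r_{k+3}]$ has $\rho$-length at most $C$. Apply \eqref{eq:shift} to it, and then Lemma \ref{lem:harnack}(b) with $\Gamma=\cD(0,r_{k-1})$. This gives
\begin{equation}\label{eq:doubling}
M(r_{k+2})\le CM(r_{k-1}).
\end{equation}
By Lemma \ref{lem:N}(a) and (d), it follows that $N(r_{k+1})\le N(r_k)\big(1+C\kappa(r_{k+1})+C\eta(r_k)\big)$. Multiply these inequalities over a good run, and use Lemma \ref{lem:N}(a) and \eqref{eq:doubling} at its ends. We obtain
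\begin{equation}\label{eq:goodrun}
e(r_i,r_j)\le C+C\sum_{k=i}^{j-1}\kappa(r_{k+1}).
\end{equation}

For a bad run, let $\gamma$ be the curve of Lemma \ref{lem:geo}(c), which starts at $r_{i+1}$. If $j<n$, then $M(r_j)\le2000\sup_\gamma u$ by \eqref{eq:shift}. If $j=n$ the same holds, because $\gamma$ leaves $S_R$. Also $M(r_{i+1})\le CM(r_i)$, by \eqref{eq:doubling} for $k=i-1$. Lemma \ref{lem:harnack}(b) with $\Gamma=\cD(0,r_{i+1})$ now gives
\begin{equation}\label{eq:badrun}
e(r_i,r_j)\le C+Cd(r_i,r_j).
\end{equation}

Every curve from $0$ to $\{|z|=r_n\}$ crosses the disjoint annuli of the bad runs. So Lemma \ref{lem:geo}(b) and \eqref{eq:count} give $\sum_{\rm bad}d(r_i,r_j)\le B(r_n)+CA(r_n)+\OO(1)$. Monotonicity of $\ell$ gives $\sum_{k=0}^n\kappa(r_k)\le CA(r_n)+C$. Adding \eqref{eq:goodrun} and \eqref{eq:badrun} over all runs, we get
$$e(r_{k_0},r_n)\le C\big(A(r_n)+B(r_n)\big)+\OO(1).$$
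Finally, $M(r_n)=1$, and $M(r_{k_0})=\OO(\omega(R))$ by \eqref{eq:start}. Hence $\cE(R)\le e(r_{k_0},r_n)+\OO(1)$. Since $r_n\le8R$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:both}
For $\Omega=\{|\arg(z+1)|<\Theta/2\}$ with $\pi\le\Theta<2\pi$, we have $B\equiv0$ and $\h(\Omega)=\pi/\Theta>1/2$. So $A$ is needed.

Next let $y_j=2^{2^j}$, $x_j=4^jy_j$ and $X=\bigcup_{j\ge1}\{\RE z\le x_j,\ |\IM z|=y_j\}$. For $y_j\le r<y_{j+1}$ we have $\psi\le\sqrt{2x_j}$ on $X_r$. Lemma \ref{lem:ell} gives $\kappa(r)\le\min\{1,6\sqrt{x_j/r}\}$, and so $A(R)=\OO((\log\log R)^2)$. But comparison with the strip $\{|\IM z|<y_j\}$ gives $\omega(R)\le C\exp(-4^j)$ for $R\ge2x_j$. Hence $\h(\Omega)=+\infty$, and $B$ is needed too.
\end{remark}

\section{Proof of Theorem \ref{thm:end}}\label{sec:end}

\begin{proof}[\bf Proof of Theorem \ref{thm:end}]
Let $U$ be either $D(0,R)$ or $S_R$, with $R$ large. By Lemma \ref{lem:geo}(a), all large $t$ are clear. Lemma \ref{lem:harnack}(b), applied along $[R/2000,R]$, gives $M(R/2000)\ge c$. So $N(t)$ is comparable to $R^{-1/2}$ for $R/1000\le t<R$.

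We claim that there are $C_2\ge2$ and $t_0$, independent of $R$, such that
\begin{equation}\label{eq:back}
N(8t)\le C_2N(t),\qquad t_0\le t<R/8 .
\end{equation}
Choose $C_2$ so that this holds for $t\ge R/64$. If it holds at $8t$, then Lemma \ref{lem:N}(d) gives
$$N(8t)\le N(t)+CC_2(\kappa(8t)+\eta(t))N(8t).$$
For $t\ge t_0$ with $t_0$ large, this implies $N(8t)\le2N(t)$. The claim follows by downward induction. After enlarging $t_0$, Lemma \ref{lem:N}(b) also gives $N(t)\le2L(t)$ in the same range.

Fix $q\in(1,2]$. Then fix $T\ge16$ with $e^{C\sqrt{8/T}}\le q$, where $C$ is the constant of Lemma \ref{lem:carleman}. Let $t_0\le t\le R/(64T)$. The symbol $o(\cdot)$ below refers to $t\to+\infty$, uniformly in $R$. By \eqref{eq:back} and Lemma \ref{lem:N}(a), $M(4Tt)=\OO(\sqrt t\,L(t))$. Hence
$$L(2Tt)=\OO(L(t)),\qquad b(2Tt)=\OO\big(t^{1/2-\beta}L(t)\big).$$
Lemma \ref{lem:carleman}(b) gives $m(Tt)=o(tL(t))$, and then Lemma \ref{lem:carleman}(a) gives $L(Tt)=(1+o(1))L(t)$. For $t\le x\le8t$, use parts (b) and (c) of that lemma with outer radius $Tt$, the latter at the point $x/q$. We get
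$$(q^{-1}-o(1))\,\ell(x/q)\le\frac{m(x)}{L(t)}\le(q+o(1))\,\ell(x)+\OO(t^{1-\beta}).$$
Insert this in Lemma \ref{lem:carleman}(a) on $[t,8t]$. Since $\kappa\to0$, there is $t_1=t_1(q,\Omega)$ such that, for $t_1\le t\le R/(64T)$,
$$q^{-2}\int_t^{8t}\frac{\ell(x/q)}{x^2}\,dx-\OO(t^{-\beta})\le\log\frac{L(8t)}{L(t)}\le q^2\int_t^{8t}\frac{\ell(x)}{x^2}\,dx+\OO(t^{-\beta}).$$
Sum over $t=t_1,8t_1,\dots$ in this range. At the last radius $L$ is comparable to $R^{-1/2}$, by \eqref{eq:back}. Also $L(t_1)$ is comparable to $M(t_1)$. Therefore
$$q^{-3}A(R)-\OO(1)\le-\log\big(\sqrt R\,M(t_1)\big)\le q^2A(R)+\OO(1).$$
For $U=D(0,R)$ we have $\omega(R)\le M(t_1)$. For $U=S_R$ we have $M(t_1)=\OO(\omega(R))$, by \eqref{eq:start}. So both bounds hold for $\cE(R)$. As $q>1$ is arbitrary, the asymptotic formula follows.

Since $A(R)=o(\log R)$, Theorem \ref{thm:KS} gives $\h(\Omega)=1/2$. By \eqref{eq:Hp}, the inclusion in $H^{1/2}(\D)$ is equivalent to $\int_1^{+\infty}e^{-\cE(R)}\,dR/R<+\infty$. This gives the last assertion.
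\end{proof}

\section{Proof of Theorem \ref{thm:fun}}\label{sec:fun}

For $\Theta=2\pi$ the bound follows from the smaller angles, and a conformal map onto $\Sigma$ gives equality. So fix $\Theta\in(\pi,2\pi)$, and put
$$W=\{|\arg w|<\Theta/2\},\qquad p=1-\pi/\Theta .$$
Fix a closed disc $\Delta\subset W\setminus(W+1)$ with center $1/2$ and radius at most $1/4$. Let $g$ be the Green function of $W$ with pole $1/2$.

Let $Z_t$ be a planar Brownian motion starting at $w\in W$. Let $j_t$ be the least integer $j\ge0$ with $Z_{[0,t]}+j\subset W$. The process $Y_t=Z_t+j_t$ moves like Brownian motion in $W$ and jumps by $+1$ whenever it reaches $\partial W$. Let $T$ be the first time at which $Y_t\in\Delta$. The test function in the next proof is modelled on the one used by Varadhan and Williams \cite{VW} for obliquely reflected Brownian motion in a wedge.

\begin{lemma}\label{lem:wedge}
For $0<q<p$, the expectation $\EE\sup_{t\le T}|Z_t|^q$ is bounded as $w$ ranges over a compact subset of $W$.
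\end{lemma}
\begin{proof}
Fix $s\in(q,p)$. Then $s\Theta/2<\pi/2<(1-s)\Theta/2<\pi$. So there is $a>0$ such that $\RE z^s\ge a|z|^s$ in $W$, and
$$\RE(z+1)^s-\RE z^s\le-a(1+|z|)^{s-1}\quad\text{for large }z\in\partial W .$$
Put $f(z)=\RE z^s+\Lambda\big(\max_{\partial\Delta}g-g(z)\big)^+$. This function is harmonic in $W\setminus\Delta$. Since $g=0$ on $\partial W$ and $g>0$ on $\partial W+1$, for large $\Lambda$ we have
$$f(z+1)\le f(z)-a(1+|z|)^{s-1}\quad\text{for all }z\in\partial W .$$
Consequently $f(Y_{t\wedge T})+a\sum(1+|z|)^{s-1}$ is a non-negative supermartingale, where the sum is over the points $z$ from which $Y$ has jumped up to time $t\wedge T$.

It follows that $\sup_{t\le T}|Y_t|\ge R$ with probability $\OO(R^{-s})$. Also, the expected number of jumps from points with $|z|\le R$ is $\OO(R^{1-s})$, so there are $R$ or more of them with probability $\OO(R^{-s})$. As $|Z_t|\le|Y_t|+j_t$, we have $\sup_{t\le T}|Z_t|\ge2R$ with probability $\OO(R^{-s})$.
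\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:fun}]
\emph{The lower bound.} Adding a constant to $\sigma$, assume $\sigma(V)=W$, and let $\tau=(\sigma|_V)^{-1}$. We shall use that
\begin{equation}\label{eq:lift}
\text{a path $\gamma$ in $\D$ which starts in $V$ and has $\sigma\circ\gamma\subset W$ stays in $V$.}
\end{equation}
Indeed, the set of times at which $\gamma=\tau\circ\sigma\circ\gamma$ is open and closed.

Let $\xi$ be Brownian motion in $\D$. Since $\phi$ is not inner, with positive probability $\phi(\xi)$ converges to a point of $\D$. In that case $\sigma(\xi)=\sigma(\phi(\xi))-1$ is bounded. By compactness there are $R_0>1$ and $a>0$ such that, from every starting point in $\tau(\Delta)$, the whole path $\sigma(\xi)$ stays in $D(0,R_0)$ with probability at least $a$. Fix an integer $j_0$ with $\cD(j_0,R_0)\subset W$.

Start $\xi$ at $\tau(1/2)$. After a time change, $\sigma(\xi)$ is an initial piece of a planar Brownian motion. We divide its lifetime into cycles. A cycle begins at a stopping time at which we know an integer $j\ge0$ with $\phi^j(\xi)\in\tau(\Delta)$; initially $j=0$.

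First wait until $|\sigma(\xi)+j|=R_0$. Up to a time change, $\phi^j(\xi)$ is an initial piece of a Brownian motion in $\D$. So, given the past, this happens during the lifetime with probability at most $1-a$. If it does, \eqref{eq:lift} shows that $\phi^{j+j_0}(\xi)\in\tau(\partial D(j_0,R_0))$ at that moment. Then wait for the time $T$ associated with the Brownian motion $Z=\sigma(\xi)+j+j_0$. If the lifetime has not ended by then, \eqref{eq:lift} gives $\phi^{j+j_0+j_T}(\xi)\in\tau(\Delta)$, and the next cycle begins.

Let $0<q<p$. The $i$th cycle takes place with probability at most $(1-a)^{i-1}$. Given the past, the diameter of the path $\sigma(\xi)$ during that cycle has $q$th moment $\OO(1)$, by Lemma \ref{lem:wedge}. Since $q<1$, summing over the cycles gives $\EE\sup|\sigma(\xi)|^q<+\infty$. Hence $\sigma\in H^q(\D)$, and $\h(\sigma)\ge p$.

\smallskip
\emph{The example.} Let $\Omega_0$ be the plane minus the points of $\Z+i\Z$ that lie outside $W$. Essentially the same domains were studied by Betsakos and Karamanlis \cite{BK} in connection with the Bergman number. Let $\sigma_0\colon\D\to\Omega_0$ be a universal covering map, and let $\tau_0\colon W\to\D$ be a branch of its inverse. Lift $w\mapsto w+1$ to a self-map $\phi_0$ of $\D$ with $\phi_0\circ\tau_0=\tau_0(\cdot+1)$. Put
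$$F=\tau_0(\Delta),\qquad O=\D\setminus\bigcup_{n\ge0}\phi_0^{-n}(F).$$
Each $\phi_0^{-n}(F)$ is a union of components of $\sigma_0^{-1}(\Delta-n)$. So we have removed a locally finite family of disjoint closed Jordan domains. Thus $O$ is a domain, $\phi_0(O)\subseteq O$, and $\tau_0(W+1)\subset O$.

Let $\Pi\colon\D\to O$ be a universal covering map. Lift $\tau_0$ to $\tau\colon W+1\to\D$, and lift $\phi_0$ to a self-map $\phi$ of $\D$ with $\phi\circ\tau=\tau(\cdot+1)$. Then $\sigma=\sigma_0\circ\Pi$ satisfies $\sigma\circ\phi=\sigma+1$, and maps the invariant domain $V=\tau(W+1)$ conformally onto $W+1$. Every compact set is moved into $W+1$ by a large translation. So \eqref{eq:lift}, with $W+1$ in place of $W$, shows that every orbit enters $V$. Also $\bigcup_n(\sigma(\D)-n)=\C$. Hence $\sigma$ is the Koenigs function of $\phi$.

The process $\Pi(\xi)$ is a time-changed Brownian motion run until it leaves $O$. It ends on $F$ with positive probability. In that case $\Pi(\phi(\xi))$ converges to a point of $\tau_0(\Delta+1)\subset O$, so $\phi(\xi)$ converges in $\D$. Thus $\phi$ is not inner, and $\h(\sigma)\ge p$.

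\smallskip
\emph{Equality.} Let $G_0$ be the Green function of $\D$ with pole $\tau_0(1/2)$, and let $v=G_0\circ\tau_0$. Then $v\ge g$, and $g(x)$ is comparable to $x^{p-1}$ for large $x>0$. So $\sum_{k\ge1}v(k)=+\infty$. On the other hand,
\begin{equation}\label{eq:v}
v(x)=\OO(x^{s-1})\quad(x\to+\infty)\qquad\text{for every fixed }s>p .
\end{equation}
This is contained in \cite[Section 4]{BK}; here is a direct argument. Let $w_k\to\infty$ in $\Omega_0$, and let $f_k\in\Hol(\D,\Omega_0)$ satisfy $f_k(0)=w_k$. By Montel's theorem the family $f_k/|w_k|$ is normal. By Hurwitz's theorem its non-constant limits take values in $W$. The hyperbolic density of $W$, with curvature $-1$, is at least $\pi/(\Theta|w|)$. So that of $\Omega_0$ is at least $(\pi/\Theta-o(1))/|w|$ as $w\to\infty$. The hyperbolic distance from $\tau_0(1/2)$ to $\tau_0(x)$ is therefore at least $(1-p-o(1))\log x$, which gives \eqref{eq:v}.

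Put $\mathcal S_n(w)=\sum_{k=0}^nv(w+k)$, with $\mathcal S_n=0$ for $n<0$. Harnack's inequality gives $v(w+k)-v(k+1)=\OO(v(k)/k)$, uniformly for $w\in\partial\Delta$. This is summable by \eqref{eq:v}. Since $\sum v(k)$ diverges and $v(k)\to0$, we can fix an integer $x\ge2$ such that
\begin{equation}\label{eq:gap}
\mathcal S_n(w)-\mathcal S_n(x)\ge1\quad\text{for all $w\in\partial\Delta$ and all large $n$.}
\end{equation}

Suppose that $\sigma\in H^q(\D)$ for some $q\in(p,1)$, and fix $s\in(p,q)$. We reach a contradiction by a renewal argument. A planar Brownian motion $Z$ from $x$ never meets the lattice, so it lifts under $\sigma_0$ to a path from $\tau_0(x)$. Stop this path when it leaves $O$. Up to that time $Z$ is a time change of $\sigma(\xi)$, so its maximal modulus has a finite $q$th moment. In particular the stopping time is finite. The lift stops at a point $\zeta\in\phi_0^{-J}(F)$, for a random integer $J$ with $\EE J^q<+\infty$. Moreover $\phi_0^J(\zeta)=\tau_0(w)$ for a random $w\in\partial\Delta$.

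Each function $G_0\circ\phi_0^k$ is positive, bounded and harmonic in $O$. Hence
$$v(x+k)=\EE\,G_0(\phi_0^k(\zeta))\ge\EE\big[v(w+k-J);\ J\le k\big].$$
Summing over $0\le k\le n$ gives $\mathcal S_n(x)\ge\EE\,\mathcal S_{n-J}(w)$. By \eqref{eq:gap} and \eqref{eq:v}, for large $n$,
$$1\le\EE\big[\mathcal S_n(w)-\mathcal S_{n-J}(w)\big]=\OO\big(n^{s-1}\,\EE\min\{J,n\}\big)=\OO\big(n^{s-q}\,\EE J^q\big).$$
The right side tends to $0$, a contradiction. Therefore $\h(\sigma)=p$.
\end{proof}

\end{document}
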